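\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Or}{\mathrm{O}^{+}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\GG}{\langle \Gamma, -\mathrm{id} \rangle}
\newcommand{\FG}{\mathcal{F}(\Gamma)}
\newcommand{\UIQ}{U(I)_{\mathbb{Q}}}
\newcommand{\UIC}{U(I)_{\mathbb{C}}}
\newcommand{\UIZ}{U(I)_{\mathbb{Z}}}
\newcommand{\UIZZ}{U(I)_{\mathbb{Z}}'}
\newcommand{\CI}{\mathcal{C}_{I}}
\newcommand{\CIbar}{\overline{\mathcal{C}_{I}}}
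\newcommand{\Jac}{\mathcal{J}}

\begin{document}

\title[Local monodromy and the cusp form criterion]{Local monodromy and the cusp form criterion for orthogonal modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An orthogonal modular variety is of general type if it carries a cusp form of low slope.
This is the criterion of Gritsenko--Hulek--Sankaran, as modified by Ma to cover irregular cusps.
We give a short proof, valid in dimension at least $6$,
which uses neither toroidal compactification nor any theorem on canonical singularities.
We bound the order of a pluricanonical form along a divisor of a smooth model
by the Jordan decomposition of the monodromy around that divisor.
One estimate covers the interior and both types of cusps, regular or not.
\end{abstract}

\maketitle


\section{Introduction}\label{sec: intro}

On a modular curve, the orders of a modular form and of the associated differential
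are compared by means of the local monodromy,
which is a rotation at an elliptic point and a translation at a cusp.
In this article we make the same comparison for orthogonal groups of signature $(2, b)$,
and deduce the main theorem of Ma \cite{Ma21}.

Let $L$ be a lattice of signature $(2, b)$ and $Q\subset \proj L_{\C}$ be the quadric $(\omega, \omega)=0$.
We fix a component $\D$ of the open set $(\omega, \bar{\omega})>0$ of $Q$,
and denote by $\Or(L)$ its stabilizer in $\mathrm{O}(L)$.
For a finite-index subgroup $\G$ of $\Or(L)$ we put $\FG=\G\backslash\D$.

Each $0$-dimensional cusp $I$ has a group $\UIQ$ of rational translations.
It contains the two lattices $\UIZ=\UIQ\cap\G$ and $\UIZZ=\UIQ\cap\GG$.
Following \cite{Ma21}, a ray $\sigma$ in $U(I)_{\R}$ is called \textit{irregular}
if it meets these lattices in different sets, and \textit{regular} otherwise.
The vanishing order $\nu_{\sigma}(F)$ of a modular form $F$ is read off from its Fourier expansion with respect to $\UIZ$.
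We recall the definitions in \S\ref{ssec: rays} and \S\ref{ssec: order}.

\begin{theorem}[\cite{Ma21} Theorems 1.2 and 8.9 for $b\geq 9$]\label{thm: main}
Let $b\geq 6$, and let $(\Sigma_{I})$ be a $\G$-admissible collection of fans,
each $\Sigma_{I}$ basic for $\UIZZ$.
Then $\FG$ is of general type provided that some nonzero $\G$-cusp form $F$,
of weight $k$ and with a character, satisfies
\begin{enumerate}
\item $\nu_{R}(F)>k/b$ for all components $R$ of the ramification divisor of $\D\to\FG$,
\item $\nu_{\sigma}(F)>k/b$ for all regular rays $\sigma$ of all $\Sigma_{I}$,
\item $\nu_{\sigma}(F)>2k/b$ for all irregular rays $\sigma$ of all $\Sigma_{I}$.
\end{enumerate}
In particular, it suffices that $k<b$, that $F$ vanishes on the ramification divisor,
and that $\nu_{\sigma}(F)\geq 2$ for all irregular rays.
\end{theorem}

Without irregular cusps, the last statement is the low weight cusp form trick of
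Gritsenko--Hulek--Sankaran (\cite{GHS} Theorem 1.1).
The proofs known to us take place on a toroidal compactification (\cite{AMRT}).
One determines the branch divisors in the interior and over the two types of cusps,
and then appeals to the theorem that the compactification has canonical singularities.
That theorem carries most of the difficulty.
It is proved in \cite{GHS} \S 2 and the appendix of \cite{Ma18}
by three separate applications of the Reid--Shepherd-Barron--Tai criterion,
with case-by-case estimates of cyclotomic sums and further arguments for quasi-reflections.

Horinaga and Maeda (\cite{HM1} Theorem 9.1) have refined these estimates
and lowered the bound in the singularity theorem from $9$ to $6$,
so the range $b\geq 6$ should be credited to them.
In \cite{HM2} they compare the action of a finite order element at the toroidal boundary with its action in the interior.
This is the earlier argument closest in spirit to ours.

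We work instead on a smooth projective model of $\FG$, one divisor at a time.
The monodromy around a divisor $(x=0)$ factors as $\gamma=sE_{w}$,
where $E_{w}$ is a translation at some $0$-dimensional cusp,
and $s$ is a rational isometry of finite order with a fixed point in $\D$.
In the logarithmic frame, the $m$-canonical form attached to a modular form $G$ has coefficient
\begin{equation*}
O\bigl( |x|^{\, \nu_{w}(G)+m\cdot\age(s)} \bigr),
\end{equation*}
where $\nu_{w}(G)$ is the vanishing order of the Fourier series in the direction $w$.
We need the exponent to be at least $m$.
A closed formula for the age shows that $\age(s)\geq 1$ unless $\pm s$ is the identity or a reflection,
and the hypotheses of Theorem \ref{thm: main} supply what is missing in these two cases.
Irregular cusps enter only through the remark that $s=\pm\id$ implies $w\in\UIZZ$.

Thus we do not need toroidal charts, the Siegel domain model at the $1$-dimensional cusps,
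the classification of branch divisors, or the singularity theorem.
Besides textbook facts, we use the Baily--Borel theorem, resolution of singularities, the Koecher principle
and finiteness of the characters of $\G$.
All four are used in the earlier proofs too.

Several of our steps have classical models.
Lemma \ref{lem: monodromy} and Proposition \ref{prop: normal form} are a form of
the monodromy and nilpotent orbit theorems (\cite{Sch} \S 4 and \S 6), which have a short direct proof for $\D$.
Lemma \ref{lem: Jacobian} is a logarithmic variant of the calculation behind
the Reid--Shepherd-Barron--Tai criterion (\cite{Re}, \cite{Ta}).
The statement of Lemma \ref{lem: age} is essentially in \cite{GHS} \S 2.1,
where conjugate eigenvalues are also paired; formula \eqref{eqn: age} replaces the case analysis given there.
The final count of sections is that of \cite{GHS} and \cite{Ma21}.

In \S\ref{sec: cusp} we fix notation for the tube domain model.
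In \S\ref{sec: monodromy} we study the local monodromy.
In \S\ref{sec: forms} we extend pluricanonical forms and prove Theorem \ref{thm: main}.

Throughout, we assume $b\geq 6$ and write $e(z)=\exp(2\pi i z)$.
The fractional part of a real number $a$ is denoted by $\{ a \}$.


\section{$0$-dimensional cusps}\label{sec: cusp}

This section consists of standard definitions (cf.~\cite{Ma21} \S 2, \S 3).

\subsection{Tube domain model}\label{ssec: tube}

A $0$-dimensional cusp is a primitive isotropic sublattice $I=\Z l_{I}$ of $L$ of rank $1$.
We choose an isotropic vector $l_{I}'\in L_{\Q}$ with $(l_{I}, l_{I}')=1$ and put
$\UIQ=\langle l_{I}, l_{I}' \rangle^{\perp}\subset L_{\Q}$.
This space has signature $(1, b-1)$.
The map
\begin{equation*}
Z \mapsto \omega(Z) = l_{I}' + Z - \tfrac{1}{2}(Z, Z)\, l_{I}
\end{equation*}
makes $\UIC$ an affine chart of $Q$.
In this chart $\D$ is the tube domain $\{ \im Z\in\CI \}$,
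where $\CI$ is one of the two cones of vectors of positive norm in $U(I)_{\R}$.
The cone $\CI$ is open, convex and self-dual.

For $w\in\UIC$, the Eichler transvection
\begin{equation*}
E_{w}(v) = v-(w, v)l_{I}+(l_{I}, v)w-\tfrac{1}{2}(w, w)(l_{I}, v)l_{I}
\end{equation*}
is the isometry of $L_{\C}$ which sends $\omega(Z)$ to $\omega(Z+w)$.
An element of $\Or(L_{\Q})$ fixing $l_{I}$ sends $\omega(Z)$ to $\omega(AZ+c)$,
where $c\in\UIQ$ and $A$ is the induced isometry of $I_{\Q}^{\perp}/I_{\Q}\simeq\UIQ$.
If $A=\id$, the element is $E_{c}$.

\subsection{Irregular rays}\label{ssec: rays}

The lattices
\begin{equation*}
\UIZ=\{ w \mid E_{w}\in\G \} \; \subset \; \UIZZ=\{ w \mid E_{w}\in\GG \}
\end{equation*}
have rank $b$, and the index is at most $2$.
For a rational ray $\sigma\subset\CIbar$, let $w_{\sigma}$ and $w_{\sigma}'$ generate
$\sigma\cap\UIZ$ and $\sigma\cap\UIZZ$ respectively.
Then $w_{\sigma}'=w_{\sigma}$ if $\sigma$ is regular, and $w_{\sigma}'=w_{\sigma}/2$ if $\sigma$ is irregular.

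The cones of an admissible fan $\Sigma_{I}$ cover the rational points of $\CIbar$.
The fan is \textit{basic} for $\UIZZ$ if each cone is spanned by part of a basis of $\UIZZ$.
We put
\begin{equation*}
P_{I} = (\UIZZ\cap\CIbar) - \{ 0 \}.
\end{equation*}
For a basic fan, every element of $P_{I}$ is therefore a nonempty sum of vectors $w_{\sigma}'$
with $\sigma\in\Sigma_{I}$, repetitions allowed.
No other property of the fans will be used.


\section{Local monodromy}\label{sec: monodromy}

Let $H=\{ \tau\in\C \mid |e(\tau)|<2 \}$.
This is a half plane containing the closed upper half plane.
Let $B\subset\C^{b-1}$ be a polydisc centered at $0$, with coordinates $y=(y_{2}, \dots, y_{b})$.
In this section we fix a holomorphic map $\phi\colon H\times B\to\D$ and an element $\gamma\in\G$ such that
\begin{equation}\label{eqn: monodromy}
\phi(\tau+1, y) = \gamma\,\phi(\tau, y).
\end{equation}
We write $x=e(\tau)$.

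\subsection{Jordan decomposition}\label{ssec: Jordan}

\begin{lemma}\label{lem: monodromy}
We have $\gamma^{r}=E_{c}$ for some $r\geq 1$, some $0$-dimensional cusp $I$, and some $c\in\UIZ$, possibly $0$.
\end{lemma}

\begin{proof}
We set $y=0$ and drop it from the notation.
The first step is Borel's argument (\cite{Sch} Lemma 4.5).
Holomorphic maps do not increase the Kobayashi distance,
so the distance from $\phi(in)$ to $\gamma\phi(in)=\phi(in+1)$ tends to $0$ as $n\to\infty$.
Fix $o\in\D$ and write $\phi(in)=g_{n}o$ with $g_{n}\in\Or(L_{\R})$.
Then $g_{n}^{-1}\gamma g_{n}o\to o$,
so a subsequence of $g_{n}^{-1}\gamma g_{n}$ converges to an element of the compact stabilizer of $o$.
Hence all eigenvalues of $\gamma$ have absolute value $1$.
They are roots of unity by Kronecker's theorem, and some power $u=\gamma^{r}$ is unipotent.

The element $u$ fixes a primitive isotropic vector $l_{I}$.
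If $u=\id$, this is Meyer's theorem.
Otherwise the kernel and the image of $u-\id$ on $L_{\Q}$ are orthogonal and have nonzero intersection,
and we take $l_{I}$ there.
So $u$ acts on the tube domain by $Z\mapsto AZ+c$ with $A$ unipotent.
It remains to show that $A=\id$.

Put $Y(\tau)=\im\phi(\tau)\in\CI$, so that $Y(\tau+r)=AY(\tau)$, and fix $\lambda\in\CI$.
The positive harmonic function $(\lambda, Y(\tau))$ majorizes the Poisson integral of its values on $\R$.
Therefore
\begin{equation*}
\int_{0}^{r} \sum_{n\in\Z} \frac{(\lambda, A^{n}Y(\xi))}{1+(\xi+rn)^{2}}\, d\xi
= \int_{\R} \frac{(\lambda, Y(\xi))}{1+\xi^{2}}\, d\xi
\leq \pi\,(\lambda, Y(i)),
\end{equation*}
and the series converges for some $\xi$.
Put $Y_{0}=Y(\xi)$.
Since $A^{n}Y_{0}$ is a polynomial in $n$, convergence forces $(\lambda, A^{n}Y_{0})$ to be constant.
The level sets of $(\lambda, \cdot)$ in $\CI$ are bounded, so $A^{n}Y_{0}$ itself is constant.
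Thus $A$ fixes $Y_{0}$ and is a unipotent isometry of the definite space $Y_{0}^{\perp}$.
Hence $A=\id$.
\end{proof}

We work in the tube domain model for this $I$, and put
\begin{equation*}
w=c/r, \qquad s=E_{-w}\gamma\in\Or(L_{\Q}), \qquad t=e(\tau/r), \qquad \zeta=e(1/r).
\end{equation*}
Note that $s$ need not belong to $\G$, nor preserve $I$.

\begin{proposition}\label{prop: normal form}
The element $s$ commutes with $E_{zw}$ for all $z\in\C$, and $s^{r}=\id$.
We have $w\in\CIbar$, and there is a holomorphic map $\psi\colon \{ |t|<1 \}\times B\to\D$ with
\begin{equation}\label{eqn: normal form}
\phi(\tau, y)=\tau w+\psi(t, y), \qquad \psi(\zeta t, y)=s\,\psi(t, y).
\end{equation}
In particular, $s$ fixes the points $\psi(0, y)$ of $\D$.
\end{proposition}

\begin{proof}
The matrix $E_{zw}$ is a polynomial in $z$.
It commutes with $\gamma$ for $z\in r\Z$, hence for all $z$.
This gives the first sentence.

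The map $\phi-\tau w$ has period $r$ in $\tau$,
so it is a $\UIC$-valued holomorphic function $\psi(t, y)$ on $0<|t|<2^{1/r}$.
For $l\in U(I)_{\Z}^{\vee}\cap\CI$, the function
\begin{equation*}
e((l, \phi)) = t^{(l, c)}\, e((l, \psi))
\end{equation*}
is bounded by $1$ and has no zero with $t\ne 0$.
By the Riemann extension theorem it equals $t^{n}e(h)$, with $n\geq 0$ and $h$ holomorphic across $t=0$.
Comparing winding numbers around $t=0$, we get $(l, c)=n\geq 0$, and then $(l, \psi)-h$ is constant.
The rays through these vectors $l$ are dense in $\CI$.
Hence $c\in\CIbar$, and $\psi$ is holomorphic across $t=0$.

On the circle $|t|=1$ the variable $\tau$ is real, so $\im\psi=\im\phi\in\CI$.
By the Poisson formula and convexity, $\im\psi\in\CI$ on the whole disc.
Finally, we have $\psi=E_{-\tau w}\phi$ as maps to $Q$, whence
\begin{equation*}
\psi(\zeta t, y) = E_{-(\tau+1)w}\,\gamma\,\phi(\tau, y) = s\,E_{-\tau w}\,\phi(\tau, y) = s\,\psi(t, y). \qedhere
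\end{equation*}
\end{proof}

\subsection{Age}\label{ssec: age}

Let $p=\psi(0, 0)$.
Since $s^{r}=\id$, there are local coordinates $z_{1}, \dots, z_{b}$ centered at $p$ with
$z_{i}\circ s=\zeta^{a_{i}}z_{i}$ and $0\leq a_{i}<r$.
The \textit{age} of $s$ at $p$ is $\age(s)=\sum_{i}a_{i}/r$.
It depends only on the eigenvalues of $s$ on $T_{p}\D$.

\begin{lemma}\label{lem: Jacobian}
Let $\Jac$ be the Jacobian determinant of $\phi\colon H\times B\to\UIC$.
Then $\Jac=O(|x|^{\age(s)})$ as $(x, y)\to(0, 0)$.
\end{lemma}

\begin{proof}
By \eqref{eqn: normal form}, the columns of the Jacobian matrix are
\begin{equation*}
v_{1}=w+\frac{2\pi i}{r}\, t\,\frac{\partial\psi}{\partial t}, \qquad
v_{j}=\frac{\partial\psi}{\partial y_{j}} \quad (2\leq j\leq b).
\end{equation*}
They are holomorphic in $(t, y)$, and we regard them as tangent vectors of $\D$ at $\psi(t, y)$.
The constant vector field $w$ is $s$-invariant, because its flow $E_{zw}$ commutes with $s$.
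So differentiation of the second equality in \eqref{eqn: normal form} gives
$v_{j}(\zeta t, y)=s_{\ast}v_{j}(t, y)$ for all $j$.
The holomorphic function $dz_{i}(v_{j})$ is thus multiplied by $\zeta^{a_{i}}$ under $t\mapsto\zeta t$,
and hence is divisible by $t^{a_{i}}$.
Up to a unit, $\Jac$ is the determinant of these functions.
Since $|t|=|x|^{1/r}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem: age}
If $\age(s)<1$, then either $s=\pm\id$,
or $\age(s)=1/2$ and one of $\pm s$ is the reflection in a vector of negative norm.
\end{lemma}

\begin{proof}
Write $p=\C\omega$ and $s\omega=e(-a)\omega$.
Since $s$ and $-s$ act in the same way on $\D$, we may assume $0\leq a<1/2$.
Let $e(\theta_{1}), \dots, e(\theta_{b})$, with $|\theta_{j}|\leq 1/2$,
be the eigenvalues of $s$ on $W=\langle \omega, \bar{\omega} \rangle^{\perp}$.
The space $W$ is the complexification of a negative-definite real space,
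so complex conjugation permutes these eigenvalues.
On $T_{p}\D=\operatorname{Hom}(\C\omega, W)$ the eigenvalues are $e(a+\theta_{j})$.
Now $\{ a+\theta_{j} \}+\{ a-\theta_{j} \}$ equals $2a$ if $|\theta_{j}|\leq a$, and $2a+1$ otherwise.
Summing over $j$ and dividing by $2$, we obtain
\begin{equation}\label{eqn: age}
\age(s) = ba+\frac{n}{2}, \qquad n=\#\{\, j \mid |\theta_{j}|>a \,\}.
\end{equation}
As $b\geq 6$, the assumption gives $a<1/6$ and $n\leq 1$.

Suppose $a>0$.
The algebraic integer $1-e(a)$ is irrational and has absolute value less than $1$.
So it has a Galois conjugate $1-e(\theta)$ of absolute value greater than $1$,
and we can take $1/6<|\theta|<1/2$.
Since $s$ is rational, both $e(\theta)$ and $e(-\theta)$ are eigenvalues of $s$.
They differ from $e(\pm a)$, so they occur on $W$.
This gives $n\geq 2$, a contradiction.

Hence $a=0$.
Then $s$ fixes $\omega$ and $\bar{\omega}$, and has exactly $n\leq 1$ eigenvalues other than $1$ on $W$.
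If $n=1$, this eigenvalue is real, so it is $-1$.
\end{proof}


\section{Modular forms and pluricanonical forms}\label{sec: forms}

In this section we apply \S\ref{sec: monodromy} to the divisors of a smooth model of $\FG$.

\subsection{Vanishing order}\label{ssec: order}

A modular form of weight $k$ and character $\chi$ is a holomorphic function $F$ on the cone over $\D$,
homogeneous of degree $-k$, with $F\circ\gamma=\chi(\gamma)F$ for all $\gamma\in\G$.
The character has finite order, because $\G$ has finite abelianization (\cite{Mar}).
As in \cite{Ma21} \S 8.1, characters are understood to be trivial on every $\UIZ$.
Then at each cusp $I$ we have a Fourier expansion
\begin{equation*}
F(\omega(Z)) = \sum_{l\in U(I)_{\Z}^{\vee}} a(l)\, e((l, Z)),
\end{equation*}
which converges absolutely and locally uniformly.
The Koecher principle says that $a(l)=0$ unless $l\in\CIbar$.
A \textit{cusp form} has $a(l)=0$ unless $l\in\CI$, at every $I$.
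A nonzero cusp form has positive weight.

For $F\ne 0$ and a rational vector $w\in\CIbar$ we define
\begin{equation*}
\nu_{w}(F) = \min \{\, (l, w) \mid a(l)\ne 0 \,\} \; \geq 0.
\end{equation*}
This is homogeneous of degree $1$ in $w$, and clearly
\begin{equation}\label{eqn: superadditive}
\nu_{w+w'}(F)\geq\nu_{w}(F)+\nu_{w'}(F), \qquad \nu_{w}(FG)\geq\nu_{w}(F)+\nu_{w}(G).
\end{equation}
The vanishing order along a ray is defined by $\nu_{\sigma}(F)=\nu_{w_{\sigma}}(F)$.
For an irreducible divisor $R$ of $\D$, $\nu_{R}(F)$ is the usual vanishing order.

\subsection{Pluricanonical forms}\label{ssec: pluricanonical}

Let $M_{n}(\G)$ be the space of modular forms of weight $n$ with trivial character.
By Baily--Borel \cite{BB}, $\FG$ is a Zariski open set of the $b$-dimensional projective variety
$\operatorname{Proj}\bigoplus_{n}M_{n}(\G)$.
In particular, $\dim M_{n}(\G)$ grows like $n^{b}$ for sufficiently divisible $n$.
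Let $X^{\circ}\subset\FG$ be a nonempty Zariski open set over which $\D\to\FG$ is an unramified covering.
By resolution of singularities, $X^{\circ}$ is the complement of a divisor in a smooth projective variety $X$.

The adjunction formula for $Q$ gives an equivariant isomorphism $K_{\D}\simeq\mathcal{O}(-b)\otimes\det$.
So for even $m$, a form $G\in M_{mb}(\G)$ defines a $\G$-invariant $m$-canonical form $\Omega_{G}$ on $\D$,
which descends to $X^{\circ}$.
In each tube domain model we have, up to a constant,
\begin{equation*}
\Omega_{G} = g(Z)\,(dZ_{1}\wedge\dots\wedge dZ_{b})^{\otimes m}, \qquad g(Z)=G(\omega(Z)).
\end{equation*}

\begin{proposition}\label{prop: extension}
Let $m>0$ be even and $0\ne G\in M_{mb}(\G)$.
Suppose that
\begin{enumerate}
\item[(a)] $\nu_{R}(G)\geq m$ for all components $R$ of the ramification divisor,
\item[(b)] $\nu_{w}(G)\geq m$ for all $I$ and all $w\in P_{I}$.
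\end{enumerate}
Then $\Omega_{G}$ extends holomorphically over $X$.
\end{proposition}

\begin{proof}
By Hartogs' theorem it is enough to extend $\Omega_{G}$ over each smooth point of the divisor $X-X^{\circ}$.
Take coordinates $(x, y)\in\{ |x|<2 \}\times B$ centered at such a point, in which the divisor is $(x=0)$.
The map $(\tau, y)\mapsto(e(\tau), y)$ from $H\times B$ to $X^{\circ}$ lifts to a map $\phi\colon H\times B\to\D$,
which satisfies \eqref{eqn: monodromy} for some $\gamma\in\G$.
We use the notation of \S\ref{sec: monodromy}.
Up to a constant,
\begin{equation*}
\Omega_{G} = g(\phi)\,\Jac^{m}\,x^{-m}\,(dx\wedge dy_{2}\wedge\dots\wedge dy_{b})^{\otimes m}.
\end{equation*}
By Lemma \ref{lem: Jacobian} and the Riemann extension theorem, it suffices to show that
\begin{equation}\label{eqn: goal}
g(\phi) = O\bigl( |x|^{m(1-\age(s))} \bigr)
\end{equation}
as $(x, y)\to(0, 0)$.
We substitute $\phi=\tau w+\psi$ in the Fourier expansion of $G$.
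Since $\psi$ stays in a compact neighborhood of $p$ in $\D$, we get
\begin{equation}\label{eqn: Fourier bound}
|g(\phi)| \leq \sum_{l} |a(l)\, e((l, \psi))| \cdot |x|^{(l, w)} = O\bigl( |x|^{\nu_{w}(G)} \bigr).
\end{equation}
In particular $g(\phi)$ is bounded, and \eqref{eqn: goal} holds if $\age(s)\geq 1$.

Assume $\age(s)<1$.
By Lemma \ref{lem: age}, there is $d\in\{ 1, 2 \}$ with $s^{d}=\pm\id$ and $1-\age(s)=1/d$.
Then $E_{dw}=\pm\gamma^{d}$, that is, $dw\in\UIZZ$.
If $w\ne 0$, we have $dw\in P_{I}$, so $\nu_{w}(G)\geq m/d$ by (b).
Thus \eqref{eqn: Fourier bound} gives \eqref{eqn: goal}.

If $w=0$, then $s=\gamma\in\G$, and $\phi=\psi$ has period $d$ in $\tau$.
It is therefore a holomorphic map of $(x^{1/d}, y)$ into $\D$, also at $x=0$.
When $d=1$, the form $\Omega_{G}$ is the pullback of a holomorphic form by this map, so it extends.
When $d=2$, the fixed locus of $\gamma$ in $\D$ is the mirror $R$ of a reflection.
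This is a component of the ramification divisor, and it contains the points $\psi(0, y)$.
A local equation of $R$ thus pulls back to $O(|x|^{1/2})$, and (a) gives \eqref{eqn: goal}.
\end{proof}

\subsection{Low slope criterion}\label{ssec: criterion}

It remains to count the forms to which Proposition \ref{prop: extension} applies.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Conditions (2) and (3) together say that $\nu_{w_{\sigma}'}(F)>k/b$ for all rays $\sigma$.
By \S\ref{ssec: rays} and \eqref{eqn: superadditive}, they are equivalent to
\begin{equation}\label{eqn: fan free}
\nu_{w}(F)>k/b \quad \textrm{for all $I$ and all $w\in P_{I}$.}
\end{equation}
Both (1) and \eqref{eqn: fan free} pass to powers of $F$,
so we may assume that $k$ is even and the character is trivial.
Then $F$ is invariant under $\GG$, and its Fourier exponents lie in the dual of $\UIZZ$.
Hence the orders in (1) and \eqref{eqn: fan free} are integers,
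and so are at least $m_{0}=\lfloor k/b \rfloor+1$.
For even $n$, Proposition \ref{prop: extension} with $m=nm_{0}$ now gives an injection
\begin{equation*}
F^{n}\cdot M_{n(m_{0}b-k)}(\G) \hookrightarrow H^{0}(X, nm_{0}K_{X}).
\end{equation*}
Since $m_{0}b>k$, the dimension of the left side grows like $n^{b}$ for sufficiently divisible $n$.
Thus $X$ is of general type.

For the last statement, note that a cusp form has $\nu_{\sigma}(F)\geq 1$ for every ray,
because $(l, w_{\sigma})$ is a positive integer for $l\in U(I)_{\Z}^{\vee}\cap\CI$.
When $k/b<1$, the stated assumptions therefore imply (1), (2) and (3).
\end{proof}

\begin{remark}
By \eqref{eqn: fan free}, the hypothesis of Theorem \ref{thm: main} does not depend on the choice of basic fans.
If the inequalities in (1)--(3) are only weak,
Proposition \ref{prop: extension} still applies to $F^{Nb}$ with $m=Nk$ for sufficiently divisible $N$.
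So $\FG$ has nonnegative Kodaira dimension, as observed in \cite{Ma21} for $b\geq 9$.
\end{remark}

\begin{remark}
The bound $b\geq 6$ comes from \eqref{eqn: age}.
For $b=5$, the values $a=1/6$ and $\theta_{1}=\dots=\theta_{5}=0$ give age $5/6$.
This is the noncanonical singularity $\frac{1}{6}(1, 1, 1, 1, 1)$ exhibited in \cite{HM1}.
\end{remark}


\begin{thebibliography}{99}

\bibitem{AMRT}
A.~Ash, D.~Mumford, M.~Rapoport, Y.-S.~Tai,
\textit{Smooth compactifications of locally symmetric varieties.}
2nd ed., Cambridge Univ. Press, 2010.

\bibitem{BB}
W.~L.~Baily, A.~Borel,
\textit{Compactification of arithmetic quotients of bounded symmetric domains.}
Ann. of Math. (2) \textbf{84} (1966), 442--528.

\bibitem{GHS}
V.~Gritsenko, K.~Hulek, G.~K.~Sankaran,
\textit{The Kodaira dimension of the moduli of K3 surfaces.}
Invent. Math. \textbf{169} (2007), 519--567.

\bibitem{HM1}
S.~Horinaga, Y.~Maeda,
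\textit{On the singularities and the Kodaira dimension of unitary Shimura varieties.}
arXiv:2609.18146.

\bibitem{HM2}
S.~Horinaga, Y.~Maeda,
\textit{The Kodaira dimension of modular varieties of tube type.}
arXiv:2611.41633.

\bibitem{Ma18}
S.~Ma,
\textit{On the Kodaira dimension of orthogonal modular varieties.}
Invent. Math. \textbf{212} (2018), 859--911.

\bibitem{Ma21}
S.~Ma,
\textit{Irregular cusps of orthogonal modular varieties.}
Canad. J. Math. (2024), doi:10.4153/S0008414X24000129.
Numbering follows arXiv:2101.02950 (January 2021).

\bibitem{Mar}
G.~A.~Margulis,
\textit{Discrete subgroups of semisimple Lie groups.}
Springer, 1991.

\bibitem{Re}
M.~Reid,
\textit{Canonical 3-folds.}
Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, 273--310, Sijthoff \& Noordhoff, 1980.

\bibitem{Sch}
W.~Schmid,
\textit{Variation of Hodge structure: the singularities of the period mapping.}
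Invent. Math. \textbf{22} (1973), 211--319.

\bibitem{Ta}
Y.-S.~Tai,
\textit{On the Kodaira dimension of the moduli space of abelian varieties.}
Invent. Math. \textbf{68} (1982), 425--439.

\end{thebibliography}

\end{document}
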